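\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,tikz-cd,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introdef}{Definition}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Baut}{\mathrm{Baut}}
\newcommand{\Homeo}{\mathrm{Homeo}}
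\newcommand{\BHomeo}{\mathrm{BHomeo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\cofib}{cofib}

\title{Homology manifolds via configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under hypercompleteness assumptions, Land and Volpe proved that an ANR homology manifold of dimension $d$ is cohomologically smooth, that in the compact case its dualizing sheaf is its Spivak tangent fibration, and that this sheaf desuspends to a pointed $S^d$-fibration, compatibly with homeomorphisms. We give a short proof of their theorem. We define the $S^d$-fibration as a fibrewise mapping cone on the configuration space of two points, which makes it locally constant and equivariant by construction. No categories of correspondences, pro-spaces or duality theorems for sheaves in families are needed. We also show that all the hypercompleteness assumptions can be dropped.
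\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
By an ANR we mean a locally compact, separable, metrizable absolute neighbourhood retract, not assumed to be finite dimensional. An ANR $X$ is a \emph{homology manifold of dimension $d$} if
\[ H_*(X,X\setminus\{x\};\Z)\cong H_*(\R^d,\R^d\setminus\{0\};\Z)\quad\text{for all }x\in X.\]
These spaces are important in surgery theory \cite{BFMW}, but it is not well understood how much of a tangent bundle they possess. In particular, the existence of a stable euclidean reduction of their Spivak fibration has been called into question \cite{HLWW}. A positive result is the main theorem of Land and Volpe \cite[Theorem A]{LV}, and our purpose is to simplify its proof.

We write $\omega_X$ for the dualizing sheaf of spectra on $X$, and we use the same letter for an ANR and for its homotopy type. Given a map of anima $\xi\colon X\to P$, we write $\Baut^\xi(X)$ for the classifying anima of the automorphisms of $(X,\xi)$ in $\An_{/P}$.

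\begin{introthm}\label{thm:A}
Let $X$ be an ANR homology manifold of dimension $d$ such that $\Shv(X;\Mod_{\Fp})$ is hypercomplete for every prime $p$.
\begin{enumerate}
\item The space $X$ is cohomologically smooth, and $\omega_X$ is a local system $X\to\Pic(\bS)$.
\item For compact $X$, the homotopy type of $X$ is a Poincar\'e duality complex of dimension $d$, and there is a canonical equivalence from $\omega_X$ to its Spivak tangent fibration $T_X$.
\item There is a pointed spherical fibration $\tau_X\colon X\to\Baut_*(S^d)$ with $\Sigma^\infty\tau_X\simeq\omega_X$, and $\BHomeo(X)\to\Baut(X)$ lifts along the forgetful map $\Baut^{\tau_X}(X)\to\Baut(X)$.
\item For compact $X$, this lift makes the following square commute:
\[\begin{tikzcd}
\BHomeo(X)\ar[r]\ar[d] & \Baut^{\tau_X}(X)\ar[d,"\Sigma^\infty"]\\
\Baut(X)\ar[r] & \Baut^{T_X}(X).
\end{tikzcd}\]
\end{enumerate}
\end{introthm}

For (3) and (4), Land and Volpe assume in addition that $\Shv(X;\An)$ is hypercomplete. In that case $\tau_X$ agrees with their fibration $\omega_X^{\An_*}$, see Remark~\ref{rmk:comparison}. Our proof has no use for this assumption. A short supplement, on which Theorem~\ref{thm:A} does not depend, removes the remaining one.

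\begin{introthm}\label{thm:B}
If $X$ is an ANR homology manifold, then $\Shv(X;\Mod_{\Fp})$ is hypercomplete for every prime $p$. Thus Theorem~\ref{thm:A} holds for all ANR homology manifolds.
\end{introthm}

\subsection*{More details}
Part (1) refers to the following notion of Scholze \cite{Scholze}, in the form used in \cite{LV}.

\begin{introdef}
A locally compact Hausdorff (LCH) space $X$ is \emph{cohomologically smooth} if
\begin{enumerate}[(i)]
\item for each LCH space $Y$, with projections $X\xleftarrow{v}X\times Y\xrightarrow{g}Y$, the base change map $v^*\omega_X\to g^!\bS_Y$ is an equivalence, and
\item $\omega_X$ is invertible under the tensor product.
\end{enumerate}
\end{introdef}

We now describe the argument, and say which parts of it come from earlier work.

\subsection*{The dualizing sheaf}
For any ANR, homology with coefficients in a sheaf $F$ is compactly supported cohomology with coefficients in $F\otimes\omega_X$, and $\omega_X$ is the fibrewise homology of $X\times X$ relative to the complement of the diagonal. These facts and condition (i) are known, see \cite{Volpe} and \cite[\S2]{LV}. In \cite{LV} they are obtained from suave objects in an $(\infty,2)$-category of correspondences, together with a general comparison of sheaf and singular cohomology. We derive them by one computation on $X\times X$ and Verdier duality. The comparison is replaced by the classical fact that ANRs have the homotopy type of CW complexes.

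For condition (ii) we keep Bredon's argument with the support of a section \cite{Bredon}, as adapted in \cite[Proposition 7.9]{Scholze} and \cite[\S4.3]{LV}, and we give it in full. Part (2) then follows as in \cite[\S3.5]{LV}.

\subsection*{The unstable fibration}
The main change is in (3) and (4). The proof in \cite[\S4.5]{LV} starts from a sheaf of pointed anima. It identifies the stalks by means of a pro-homotopy link, and proves a second, unstable, local orientability theorem. It then extends both the sheaf and Poincar\'e duality to fibre bundles over CW complexes.

We instead put
\[ \tau_X(x)=\cofib(C_x\to X),\]
where $C_x$ is the \emph{homotopy} fibre at $x$ of the first projection of $C=\{(y,z)\in X\times X : y\neq z\}$. This is a fibration, and $\Homeo(X)$ acts on it, for any space $X$. Its stabilization is the local system that best approximates $\omega_X$, so it is $\omega_X$ by (1). For $d\geq2$, van Kampen's theorem then shows that its fibres are spheres, and for $d\leq1$ one sees directly that $X$ is a manifold.

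For (4) we use that $T_X$ is characterized by a trace $\Gamma(X;T_X)\to\bS$. The inclusions of $X$ into the mapping cones give an equivariant map $\theta\colon\Sigma^\infty_+X\to\Gamma(X;\Sigma^\infty\tau_X)$, and the trace is $\theta^{-1}$ followed by the augmentation. That $\theta$ is invertible can be checked after forgetting the action, so sheaves are never needed in families. For closed manifolds, $\theta$ comes from the collapse map of the diagonal, compare \cite{Klein-diagonals}. It is a stable form of the scanning map of \cite{McDuff}, whose equivariance under diffeomorphisms is studied in \cite{MT}.

\section{Recollections on sheaves and local systems}

This section lists the general results that we use. None of them concerns homology manifolds.

\subsection{Sheaves}
For an LCH space $X$, let $\Shv(X)$ be the $\infty$-category of sheaves of spectra, let $a\colon X\to *$ be the projection, and put $\omega_X=a^!\bS$. If $Z\subseteq X$ is open or closed and $M$ is a spectrum, $M_Z$ denotes the constant sheaf on $Z$, extended by zero.

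\begin{enumerate}[(S1)]
\item The functors $f_!$ satisfy base change and the projection formula, and $f_!=f_*$ for proper $f$. For open $U\subseteq X$ there is a cofibre sequence $\bS_U\to\bS_X\to\bS_{X\setminus U}$. See \cite[\S\S4, 6]{Volpe}.
\item The exterior product is an equivalence $\Shv(X)\otimes\Shv(Y)\simeq\Shv(X\times Y)$, under which $(f\times g)^*=f^*\otimes g^*$ and $(f\times g)_!=f_!\otimes g_!$. Tensoring with $\Shv(Y)$ preserves adjunctions between colimit preserving functors. See \cite[\S\S2, 6]{Volpe}.
\item (Verdier duality.) The functor $K\mapsto a_!(-\otimes K)$ is an equivalence from $\Shv(X)$ to the $\infty$-category of colimit preserving functors $\Shv(X)\to\Sp$, that is, of cosheaves. See \cite[Theorem 5.5.5.1]{HA}.
\item There is a $t$-structure on $\Shv(X)$ whose heart consists of the ordinary sheaves of abelian groups, which we call \emph{discrete}. Connectivity is detected on stalks, and pullback functors are $t$-exact. See \cite[\S1.3.2]{SAG}.
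\end{enumerate}

Hypercompleteness of $\Shv(X;\Mod_{\Fp})$ means that its equivalences are detected on stalks. It implies that a sheaf of $\Fp$-modules with discrete stalks is discrete.

\subsection{ANRs}
Open subsets and finite products of ANRs are ANRs, and each neighbourhood of a point in an ANR contains a smaller one which is null-homotopic in it \cite{Hu}. Every ANR has the homotopy type of a countable CW complex \cite[Theorem 1]{Milnor}. A compact ANR is therefore finitely dominated.

It also follows that $|\mathrm{Sing}(U)|\to U$ is a homotopy equivalence for every open subset $U$ of an ANR $X$. So $X$ is locally of singular shape in the sense of \cite[\S A.4]{HA}, and in particular its shape is its homotopy type. Lurie's monodromy theorem \cite[Theorems A.1.15 and A.4.19]{HA} thus applies, and after stabilization it reads as follows.

\begin{enumerate}
\item[(M)] Sending a local system $L\in\Fun(X,\Sp)$ to the sheaf $U\mapsto\lim_U L$ identifies $\Fun(X,\Sp)$ with the full subcategory of locally constant sheaves in $\Shv(X)$. This embedding is symmetric monoidal, preserves limits and colimits, and commutes with pullback along maps of ANRs.
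\end{enumerate}

\subsection{Poincar\'e duality complexes}
We refer to \cite{Klein}, \cite[Appendix A]{Land} and \cite[\S3.1]{Cnossen} for the following. Let $\pi\colon E\to B$ be a map of anima with finitely dominated fibres. On local systems of spectra, $\pi^*$ has a left adjoint $\pi_!$ and a right adjoint $\pi_*$, the fibrewise colimit and limit. There is a unique local system $D_\pi$ with a $\Fun(B,\Sp)$-linear equivalence $\pi_*\simeq\pi_!(-\otimes D_\pi)$, and its formation commutes with base change.

The fibres of $\pi$ are \emph{Poincar\'e duality complexes of dimension $d$} if all values of $D_\pi$ are equivalent to $\bS^{-d}$. In that case $T_\pi=D_\pi^{-1}$ has, by adjunction, the universal property
\begin{equation}\label{eq:spivak}
\Map(L,T_\pi)\simeq\Map(\pi_*L,\bS),\qquad L\in\Fun(E,\Sp),
\end{equation}
compatibly with restriction to fibres. For $r\colon X\to *$ we obtain the \emph{Spivak tangent fibration} $T_X=T_r$.

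A map $B\to\Baut^\xi(X)$ amounts to a map $\pi\colon E\to B$ together with a map $E\to P$ whose restriction to each fibre is equivalent to $(X,\xi)$. In these terms, the bottom map in Theorem~\ref{thm:A}(4) is $\pi\mapsto(\pi,T_\pi)$.

\section{Sheaves on ANRs}

In this section $X$ is an arbitrary ANR. We describe $\omega_X$ in terms of the diagonal $\Delta\colon X\to X\times X$ and the projections $q_1,q_2\colon X\times X\to X$.

\subsection{Homology}
By (M), the functor $a^*$ preserves limits, so it has a left adjoint $a_\sharp$. Mapping into constant sheaves shows that $a_\sharp L\simeq r_!L$ for a local system $L$, and that $a_\sharp\bS_U\simeq\Sigma^\infty_+U$ naturally in the open set $U$. The counit $\varepsilon\colon a_\sharp\bS_X\to\bS$ is the augmentation of $\Sigma^\infty_+X$. The next observation also appears in \cite[\S3.2]{LV}.

\begin{lemma}\label{lem:null}
If all stalks of $Q\in\Shv(X)$ vanish, then $a_\sharp Q=0$.
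\end{lemma}
\begin{proof}
The sheaf $Q$ is $n$-connective for all $n$. So is the spectrum $a_\sharp Q$, since $a_\sharp$ is left adjoint to a $t$-exact functor.
\end{proof}

\subsection{The dualizing sheaf}
By (S2), the functor $q_1^*=\id\otimes a^*$ has the $\Shv(X)$-linear left adjoint $q_{1\sharp}=\id\otimes a_\sharp$.

\begin{proposition}\label{prop:kernel}
Let $K=q_{1\sharp}\Delta_*\bS_X$. There are natural equivalences
\begin{equation}\label{eq:duality}
a_!(F\otimes K)\simeq a_\sharp F,\qquad F\in\Shv(X),
\end{equation}
and $a^!M\simeq a^*M\otimes K$ for $M\in\Sp$. Under these, the counit $a_!a^!M\to M$ is the counit $a_\sharp a^*M\to M$.
\end{proposition}
\begin{proof}
We have $a_!q_{1\sharp}=a_!\otimes a_\sharp=a_\sharp q_{2!}$ and $q_{2!}\Delta_*=\id$. Hence
\[ a_!(F\otimes K)\simeq a_!q_{1\sharp}(q_1^*F\otimes\Delta_*\bS_X)\simeq a_!q_{1\sharp}\Delta_*F\simeq a_\sharp q_{2!}\Delta_*F\simeq a_\sharp F.\]
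So Verdier duality takes $a^*M\otimes K$ to the functor $a_\sharp(-)\otimes M$. Since precomposition with $a^*$ is left adjoint to precomposition with $a_\sharp$, we get
\begin{align*}
\Map(F,a^*M\otimes K)&\simeq\Nat\bigl(a_!(-\otimes F),\,a_\sharp(-)\otimes M\bigr)\\
&\simeq\Nat\bigl(a_!(a^*(-)\otimes F),\,(-)\otimes M\bigr)\simeq\Map(a_!F,M),
\end{align*}
where the last step evaluates colimit preserving functors $\Sp\to\Sp$ at $\bS$. The identity of $a^*M\otimes K$ is sent to $\varepsilon\otimes M$, which is the counit $a_\sharp a^*M\to M$.
\end{proof}

From now on we identify $\omega_X$ with $K$. The trace, meaning the counit $\tr\colon a_!\omega_X\to\bS$, is then the composite of $a_!\omega_X\simeq a_\sharp\bS_X$ with $\varepsilon$.

\begin{corollary}\label{cor:basic}
The following statements hold for every ANR $X$.
\begin{enumerate}
\item Condition (i) of cohomological smoothness is satisfied.
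\item For closed $Z\subseteq X$ we have $a_!(\bS_Z\otimes\omega_X)\simeq\Sigma^\infty\cofib(X\setminus Z\to X)$. For $Z=\{x\}$, this is the stalk of $\omega_X$ at $x$.
\item For $R=\bS$ or $\Fp$, every $R$-linear endomorphism of $R\otimes\omega_X$ is multiplication by a class in $R^0(X)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The functor $a^!$ preserves colimits by Proposition~\ref{prop:kernel}. By (S2), the right adjoint of $g_!=a_!\otimes\id$ is therefore $a^!\otimes\id$, with the induced counit. Evaluating at $\bS_Y$ gives the claim.

(2) Take $F=\bS_Z=\cofib(\bS_{X\setminus Z}\to\bS_X)$ in \eqref{eq:duality}.

(3) Consider the equivalences
\[ \Map(\bS_X,a^*R)\simeq\Map(a_\sharp\bS_X,R)\simeq\Map(a_!\omega_X,R)\simeq\Map(\omega_X,a^*R\otimes\omega_X).\]
The last term is the anima of $R$-linear endomorphisms of $R\otimes\omega_X$. By the naturality of \eqref{eq:duality} and the description of the counit, the composite sends $u$ to $u\otimes\id$.
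\end{proof}

\subsection{The collapse map}
Applying $q_{1\sharp}$ to the restriction $\bS_{X\times X}\to\Delta_*\bS_X$ gives a map
\[ \gamma\colon a^*a_\sharp\bS_X\to\omega_X.\]
Let $\theta\colon a_\sharp\bS_X\to a_*\omega_X$ be its adjoint.

\begin{lemma}\label{lem:theta}
If $X$ is compact, then $\theta$ is an equivalence and $\tr\simeq\varepsilon\circ\theta^{-1}$.
\end{lemma}
\begin{proof}
Here $a_!=a_*$ and $q_{2!}=q_{2*}=a_*\otimes\id$. Under the identification $a_*q_{1\sharp}=a_*\otimes a_\sharp=a_\sharp q_{2*}$, the map $\theta$ becomes $a_\sharp$ of the composite of units
\[ \bS_X\to q_{2*}\bS_{X\times X}\to q_{2*}\Delta_*\bS_X=\bS_X.\]
This composite is the identity, because $q_2\Delta=\id$. So $\theta$ is inverse to \eqref{eq:duality} for $F=\bS_X$.
\end{proof}

\section{Homology manifolds}

We now prove Theorem~\ref{thm:A}. Let $X$ be an ANR homology manifold of dimension $d$. By Corollary~\ref{cor:basic}(2) and the Hurewicz theorem, all stalks of $\omega_X$ are equivalent to $\bS^d$. An open subset $U\subseteq X$ is again an ANR homology manifold, and $\omega_U=\omega_X|_U$.

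\subsection{Local orientability}
For a prime $p$ put $\cO_p=\Fp\otimes\Sigma^{-d}\omega_X$. This is a connective sheaf with stalks $\Fp$.

\begin{lemma}\label{lem:support}
Let $U\subseteq X$ be connected and open, let $s\in\pi_0\Gamma(U;\cO_p)$, and let $W\subseteq U$ be the open set on which the germs of $s$ vanish. If $W\neq U$ and $\cO_p|_W$ is discrete, then $\cO_p|_U$ is constant.
\end{lemma}
\begin{proof}
We may assume that $U=X$. Put $Z=X\setminus W$. As $\cO_p|_W$ is discrete, we have $s|_W=0$. So $s$ factors through an $\Fp$-linear map $s'\colon(\Fp)_Z\to\cO_p$. The composite
\[ (\Fp)_Z\xrightarrow{s'}\cO_p\to\pi_0\cO_p\to\bS_Z\otimes\pi_0\cO_p\]
is a stalkwise isomorphism of discrete sheaves, so $s'$ has a retraction $t$. By Corollary~\ref{cor:basic}(3), $s't$ is multiplication by an element of $H^0(X;\Fp)=\Fp$. The stalk at a point of $Z$ shows that this element is $1$. Hence $s'$ is an equivalence, and $Z=X$ since no stalk of $\cO_p$ is zero.
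\end{proof}

\begin{lemma}\label{lem:lift}
If $\cO_p$ is locally constant for every prime $p$, then so is $\omega_X$.
\end{lemma}
\begin{proof}
Extend a generator of the stalk at a point $x$ to a map $s\colon\bS_U\to\Sigma^{-d}\omega_U$ of sheaves on a connected open set $U$. The reduction of $s$ modulo $p$ is a section of a local system of $\Fp$-vector spaces which is non-zero at $x$, hence everywhere on $U$. So at each point the degree of $s$ is divisible by no prime, and the cofibre $Q$ of $s$ has zero stalks.

By Lemma~\ref{lem:null} and adjunction, the boundary map $Q\to\Sigma\bS_U$ is null. So $s$ has a retraction $t$. By Corollary~\ref{cor:basic}(3), $st$ is multiplication by some $u\in\bS^0(U)$. Then $1=t(st)s=u\cdot ts=u$, so $s$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1) and (2)]
By the hypercompleteness assumption, each $\cO_p$ is discrete. Every point has a connected open neighbourhood carrying a section that is non-zero at that point, so $\cO_p$ is locally constant by Lemma~\ref{lem:support}. By Lemma~\ref{lem:lift}, $\omega_X$ is a local system with values $\bS^d$, and is thus invertible. Together with Corollary~\ref{cor:basic}(1), this proves (1).

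If $X$ is compact, it is finitely dominated, and for a local system $L$ formula \eqref{eq:duality} gives
\[ r_*L\simeq a_!L\simeq a_\sharp(L\otimes\omega_X^{-1})\simeq r_!(L\otimes\omega_X^{-1}).\]
So $D_r\simeq\omega_X^{-1}$, and $X$ is a Poincar\'e duality complex of dimension $d$. Both $\omega_X=a^!\bS$ and $T_X$ represent the functor $L\mapsto\Map(r_*L,\bS)$ on local systems. The canonical equivalence $\omega_X\to T_X$ is the map which corresponds to $\tr$ under \eqref{eq:spivak}.
\end{proof}

\subsection{The configuration space}
In the rest of this section, $X$ is as in Theorem~\ref{thm:A}, so that $\omega_X$ is a local system.

\begin{construction}\label{con:tau}
For an open set $W\subseteq X\times X$, let $W_\bullet\colon X\to\An$ be the functor sending $x$ to the homotopy fibre $W_x$ of $q_1\colon W\to X$. The projection $q_2$ identifies $(X\times X)_\bullet$ with the constant functor with value $X$. Put $C=(X\times X)\setminus\Delta(X)$ and
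\[ \tau_X=\cofib(C_\bullet\to X)\colon X\to\An_*,\]
with the cone points as base points. Let $c\colon X_+\to\tau_X$ be the canonical map from the constant functor.
\end{construction}

\begin{lemma}\label{lem:stabilization}
There is an equivalence $\Sigma^\infty\tau_X\simeq\omega_X$ which carries $\Sigma^\infty c$ to $\gamma$.
\end{lemma}
\begin{proof}
By (M), the inclusion of local systems into sheaves has a left adjoint $\Lambda$. For open $W\subseteq X\times X$ and a local system $L$ on $X$, (M) also gives
\[ \Map(q_{1\sharp}\bS_W,L)\simeq\Omega^\infty\Gamma(W;q_1^*L)\simeq\Omega^\infty\lim_W q_1^*L\simeq\Map(\Sigma^\infty_+W_\bullet,L).\]
Thus $\Lambda q_{1\sharp}\bS_W\simeq\Sigma^\infty_+W_\bullet$, naturally in $W$. For $W=X\times X$ this respects the identifications of both sides with the constant system $\Sigma^\infty_+X$, since both correspond to the class of $q_2$. So $\Lambda$ takes the cofibre sequence
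\[ q_{1\sharp}\bS_C\to q_{1\sharp}\bS_{X\times X}\xrightarrow{\gamma}\omega_X
\qquad\text{to}\qquad
\Sigma^\infty_+C_\bullet\to\Sigma^\infty_+X\xrightarrow{\Sigma^\infty c}\Sigma^\infty\tau_X.\]
The source and target of $\gamma$ are already local systems, so $\Lambda\gamma\simeq\gamma$.
\end{proof}

\begin{proposition}\label{prop:sphere}
For every $x\in X$ we have $\tau_X(x)\simeq S^d$.
\end{proposition}
\begin{proof}
The components of $X$ not containing $x$ cancel in the cofibre, so we may assume that $X$ is connected.

Let $d\geq2$. By Lemma~\ref{lem:stabilization}, $\tau_X(x)=\cofib(C_x\to X)$ has the homology of $S^d$. In particular $C_x$ is connected, and it suffices to show that $\tau_X(x)$ is simply connected. Let $\widetilde X$ be the universal cover of $X$ and $A\subseteq\widetilde X$ the fibre over $x$. By excision, $H_i(\widetilde X,\widetilde X\setminus A)=0$ for $i\leq1$. So $\widetilde X\setminus A$ is path connected, which implies that $\pi_1(X\setminus\{x\})\to\pi_1(X)$ is onto. The inclusion $X\setminus\{x\}\to X$ factors through $C_x$, as $X\setminus\{x\}$ is the strict fibre of $C$ over $x$. Hence $\pi_1(C_x)\to\pi_1(X)$ is onto, and van Kampen's theorem gives the claim.

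For $d\leq1$ it suffices to show that $X$ is a $d$-manifold. Indeed, $C\to X$ is then a fibre bundle \cite{FN}, so $\tau_X(x)\simeq\cofib(X\setminus\{x\}\to X)\simeq S^d$ by excision. If $d=0$, then $H_0(X,X\setminus\{x\})\neq0$ forces $X=\{x\}$.

If $d=1$, choose a connected open $V\ni x$ which is null-homotopic in $X$. Then the map $H_1(V)\to H_1(V,V\setminus\{x\})\cong\Z$ is zero, so $V\setminus\{x\}$ is disconnected. An embedded arc in $V$ joining two of its components contains $x$ in its interior $I\cong\R$. We show that $I$ is open in $X$. Let $U\subseteq X$ be the complement of the two end points, and $i\colon I\to U$ the closed inclusion. By Proposition~\ref{prop:kernel}, the sheaf $\cO=\Sigma^{-1}a^!\Z$ on $U$ is discrete and locally constant. Moreover $i^!\cO=\Sigma^{-1}(ai)^!\Z$ is the constant sheaf $\Z$ on $I$. So $\cO$ has a non-zero section supported in $I$. Its support is open and closed in $U$, and therefore equals $I$.
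\end{proof}

\begin{remark}\label{rmk:comparison}
The sheaf $\omega_X^{\An_*}$ of \cite{LV} is $q_{1\sharp}\Delta_*S^0$, formed with coefficients in $\An_*$. With these coefficients, the computation in Lemma~\ref{lem:stabilization} shows that $\tau_X$ is its reflection into local systems. So the two agree whenever $\omega_X^{\An_*}$ is locally constant, as it is in the setting of \cite[Theorem A(3)]{LV}. We do not use this comparison.
\end{remark}

\subsection{Functoriality in homeomorphisms}
The group $G=\Homeo(X)$, with the compact-open topology, acts continuously on the diagram $C\subseteq X\times X\xrightarrow{q_1}X$. Put $E=X_{hG}$. Taking homotopy orbits gives maps of anima
\[ C_{hG}\to E\times_{BG}E\to E\xrightarrow{\pi}BG.\]
As in Construction~\ref{con:tau}, let $\tau_\pi\colon E\to\An_*$ be the fibrewise cofibre, over $E$, of the first map. It comes with a map
\[ c_\pi\colon\pi^*\pi_!\bS\to\Sigma^\infty\tau_\pi,\]
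whose source is the fibrewise suspension spectrum of $E\times_{BG}E\to E$. On the fibre $X$ of $\pi$, the data $\tau_\pi$ and $c_\pi$ restrict to $\tau_X$ and $\Sigma^\infty c$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(3) and (4)]
By Proposition~\ref{prop:sphere} and Lemma~\ref{lem:stabilization}, $\tau_X$ is a pointed $S^d$-fibration with $\Sigma^\infty\tau_X\simeq\omega_X$. The map $BG\to\Baut(X)$ classifies $\pi$, so the pair $(\pi,\tau_\pi)$ defines a lift to $\Baut^{\tau_X}(X)$. This proves (3).

Let $X$ be compact. The two composites in the square of (4) classify $(\pi,\Sigma^\infty\tau_\pi)$ and $(\pi,T_\pi)$, so we need an equivalence $\Sigma^\infty\tau_\pi\simeq T_\pi$. Let $\theta_\pi\colon\pi_!\bS\to\pi_*\Sigma^\infty\tau_\pi$ be adjoint to $c_\pi$. Its value at the base point of $BG$ is $\theta$ by Lemma~\ref{lem:stabilization}, so it is an equivalence by Lemma~\ref{lem:theta}. Under \eqref{eq:spivak}, the composite
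\[ \pi_*\Sigma^\infty\tau_\pi\xrightarrow{\theta_\pi^{-1}}\pi_!\bS\xrightarrow{\text{counit}}\bS\]
corresponds to a map $\Sigma^\infty\tau_\pi\to T_\pi$. Its restriction to $X$ corresponds to $\varepsilon\circ\theta^{-1}\simeq\tr$, and is therefore the equivalence $\omega_X\to T_X$ of (2). Since $X$ meets every component of $E$, the map $\Sigma^\infty\tau_\pi\to T_\pi$ is an equivalence.
\end{proof}

\appendix

\section{Hypercompleteness}

Here we prove Theorem~\ref{thm:B}. Baire's theorem is a classical tool for finding open sets on which a homology sheaf is locally constant, see \cite{Bredon-revisited, Bryant, DW}. We apply it to the set of points at which local constancy fails. This works because Lemma~\ref{lem:support} requires discreteness only where the section vanishes.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a prime $p$, and choose countably many compact sets $N\subseteq X$ whose interiors form a basis. Every germ of $\cO_p$ comes from one of the groups $\pi_0\Gamma(N;\cO_p|_N)$. By Corollary~\ref{cor:basic}(2), this group is $H_d(X,X\setminus N;\Fp)$. It is countable, since $X$ and $X\setminus N$ have the homotopy type of countable CW complexes. So there are countably many sections $s_n$ of $\cO_p$, over open sets $U_n$, whose supports $Z_n=\{x\in U_n:(s_n)_x\neq0\}$ cover $X$. Each $Z_n$ is closed in $U_n$, and hence is a countable union of closed subsets of $X$.

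Let $Y\subseteq X$ be the closed set of points having no neighbourhood on which $\cO_p$ is constant, and suppose that $Y\neq\emptyset$. By Baire's theorem, some $Z_n\cap Y$ has non-empty interior in $Y$. So there is a connected open $U\subseteq U_n$ with $\emptyset\neq U\cap Y\subseteq Z_n$. The set $W$ on which $s_n|_U$ vanishes is disjoint from $Y$. Hence $W\neq U$, and $\cO_p|_W$ is locally constant with stalks $\Fp$, so it is discrete. By Lemma~\ref{lem:support}, $\cO_p|_U$ is constant. This contradicts $U\cap Y\neq\emptyset$.

Thus every $\cO_p$ is locally constant, and $\omega_X$ is invertible by Lemma~\ref{lem:lift}. If now $Q\in\Shv(X)$ has zero stalks, then \eqref{eq:duality} and Lemma~\ref{lem:null} give
\[ a_!(F\otimes Q)\simeq a_\sharp(F\otimes Q\otimes\omega_X^{-1})=0\quad\text{for all }F\in\Shv(X).\]
So $Q=0$ by Verdier duality. This applies in particular to sheaves of $\Fp$-modules.
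\end{proof}

\end{document}
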